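\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts}
\usepackage{tikz}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}

\newtheorem*{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}

\title[The orientation of long links]{Detecting the orientation of long
links by counting drawings in a hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of the theorem of Duzhin and Karev that a
Vassiliev invariant of order 7 distinguishes some two-component long link
from its inverse. The invariant is one coefficient of the HOMFLY polynomial
of a knot made of three parallel copies of each component. The only
calculation is to count the ways of drawing a wheel in a colored hexagon and
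in its mirror image: there are four and two, respectively.
\end{abstract}

\maketitle

\section{Introduction}

Whether Vassiliev invariants can distinguish a knot from its inverse is an
old open question; see \cite{Kup} for its present state. For long links with
two components the answer is known to be positive. The purpose of this note
is to deduce this directly from the HOMFLY skein relation.

\begin{definition}
A 2-component string link is a pair of disjoint smooth arcs (strings) in
$\R^2\times[0,1]$, the $i$-th of which runs from $(i,0,0)$ to $(i,0,1)$,
taken up to isotopy fixed on the boundary. Prolonging the strings by
vertical rays, we get the equivalent notion of a long link.

The inverse $L'$ of $L$ is obtained by reversing both strings and then
making a half-turn about the line $\R\times\{0\}\times\{1/2\}$, so that they
run upwards again.
\end{definition}

An invariant $f$ is extended to a singular link $\Lambda$ with $n$ double
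points by the formula
$f(\Lambda)=\sum_\eps\eps_1\cdots\eps_n f(\Lambda_\eps)$, where
$\Lambda_\eps$ has a crossing of sign $\eps_k=\pm1$ in place of the $k$-th
double point. It is a \textit{Vassiliev invariant of order at most} 7 if
this sum vanishes whenever $n=8$. Our string links carry no framing. The
following result is due to Duzhin and Karev \cite{DK}.

\begin{theorem}
For some $\Q$-valued Vassiliev invariant $f$ of order at most 7 and some
2-component long link $L$, the values $f(L)$ and $f(L')$ are different.
\end{theorem}

The paper \cite{DK} contains two proofs. One is a computer calculation in
$U(\gl_4)^{\otimes2}$. The other passes to colored Jacobi diagrams by the
symmetrization isomorphism, expands the $\gl_N$ weight of a wheel with seven
legs into 128 terms, and appeals to invariant theory. Today the last two
steps could be replaced by the description of one-loop diagrams as dihedral
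coinvariants \cite[Section 5]{NSS}. All these arguments need Kontsevich's
theorem to turn a weight system into an invariant, as well as a passage from
framed to unframed links.

The proof below uses neither Kontsevich's theorem, nor symmetrization, nor
Lie algebras. Its only outside ingredient is the existence of the HOMFLY
polynomial, and it gives $f$ explicitly. In Section \ref{chord} we define
$f$ and show that it counts drawings of chord diagrams in a hexagon. In
Section \ref{jacobi} the count is extended to trivalent graphs, and in
Section \ref{main} it is carried out for one graph.

Several ideas are borrowed. The wheel comes from \cite{DK}. The weight
system of the HOMFLY polynomial (Lemma \ref{homfly}) and the STU relation
are standard \cite{BN1}. Bar-Natan \cite{BN2} observed that the top
coefficient of the $\gl_N$ weight system is a signed count of planar
embeddings, which is the idea behind Section \ref{jacobi}. Meilhan and
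Yasuhara \cite{MY} used the HOMFLY polynomials of knots assembled from
parallel copies of strings to compute Milnor invariants. Finally, our knots
$K(L)$ and $K(L')$ are, up to orientation, genus 2 mutants, and Morton and
Ryder \cite{MR} found by machine calculation genus 2 mutants that differ in
an invariant of order 7. So invariants of this kind are not new; our
contribution is the short argument showing that one of them works.

\section{Reduction to chord diagrams}
\label{chord}

We use the HOMFLY polynomial \cite{HOM,PT} in its framed form. It is an
invariant $P$ of framed oriented closed links, drawn with the blackboard
framing, that takes values in $\Z[a^{\pm1},z^{\pm1}]$ and has the following
properties:
\begin{itemize}
\item $P(K_+)-P(K_-)=zP(K_0)$ for three diagrams that differ by a positive
crossing, a negative crossing and their oriented smoothing;
\item a curl of sign $\pm1$ multiplies $P$ by $a^{\pm1}$;
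\item $P=N^c$ for $c$ circles without crossings, where $N=(a-a^{-1})/z$.
\end{itemize}
By the usual induction on the number of crossings, these rules express $P$
as a polynomial in $a^{\pm1}$, $z$ and $N$. Take $N$ and $z$ as independent
variables, putting $a^{\pm1}=\sqrt{1+N^2z^2/4}\pm Nz/2$. Then $P$ lies in
$\Q[N][[z]]$. Modulo $z$ it is not affected by crossing changes or curls, so
$P\equiv N^c\pmod z$ for every link with $c$ components. For a framed knot
$K$ set
$$
  v(K)=\text{the coefficient of $z^7N^8$ in $P(K)$}.
$$
Recall that the \textit{chord diagram} of a singular knot or string link is
obtained by joining the two preimages of each double point by a chord.

\begin{lemma}\label{homfly}
On a knot diagram with 8 double points $v$ vanishes. On a knot diagram with
7 double points it equals 1 if no two chords cross, and 0 otherwise.
\end{lemma}

\begin{proof}
By the skein relation, the value of $P$ on a diagram with $n$ double points
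is $z^nN^c+O(z^{n+1})$, where $c$ is the number of components after all
double points are smoothed. This settles the case $n=8$. Now smooth the
points one by one; each step either splits a component or merges two. If no
chords cross, every step is a splitting, and $c=n+1$. If two chords cross,
begin with these two. After that there is again one component, so
$c\le n-1$.
\end{proof}

Consider the word $u=u_1\ldots u_6$ and its reverse $\bar u$:
$$
  u=112122,\qquad \bar u=221211.
$$
Draw a string link $L$ in a rectangle so that the diagram is
\textit{balanced}, i.e.\ the signs of the self-crossings of each string add
up to zero. Replace each string by three parallel copies, and number the six
copies so that the $j$-th one is a copy of string $u_j$. Join the top of
copy $j$ to the bottom of copy $j+1$ (mod 6) by an arc outside the
rectangle. The arcs may cross each other; they and the numbering are chosen
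once and for all. The result is a framed knot $K(L)$. It depends only on
$L$, because the blackboard framing of a balanced diagram is the zero
framing, which is preserved by isotopies. Our invariant is
$$
  f(L)=v(K(L)).
$$

For $w=u$ or $\bar u$, take a hexagon whose sides are numbered and oriented
counterclockwise, and give the $j$-th side the color $w_j$. Let $D$ be a
chord diagram on two strings. A \textit{placement} of $D$ assigns to every
chord end lying on string $i$ a side of color $i$. The ends assigned to one
side are arranged along it in the order that they have on their string, and
some sides may stay empty. Let $W_w(D)$ be the number of placements in which
no two chords cross. Call $D$ \textit{mixed} if each of its chords joins
string 1 to string 2.

\begin{lemma}\label{symbol}
The invariant $f$ has order at most 7. If the chord diagram $D$ of a
singular string link $\Lambda$ is mixed and has 7 chords, then
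$$
  f(\Lambda)=W_u(D),\qquad f(\Lambda')=W_{\bar u}(D).
$$
\end{lemma}

\begin{proof}
Take a diagram of any singular string link $\Lambda$ with $n$ double points.
For each double point of a string with itself, add a curl to that string,
and in every resolution give the curl the sign opposite to that of the
resolved point. After some constant curls are added, all $2^n$ resolutions
are balanced.

The diagrams $K(\Lambda_\eps)$ now have a common projection. Changing
$\eps_k$ from $-1$ to $+1$ switches a set $C_k$ of crossings: the nine that
come from the $k$-th double point, and the nine that come from its curl, if
it has one. These sets are disjoint. Switching the crossings of $C_k$ one at
a time writes the difference as a telescoping sum. Doing this for every $k$,
we get
$$
  f(\Lambda)=\sum_{c_1\in C_1,\ \ldots,\ c_n\in C_n}
             \pm\, v(K_{c_1\ldots c_n}),
$$
where $K_{c_1\ldots c_n}$ is a knot diagram with the same projection and
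with double points at $c_1,\ldots,c_n$. For $n=8$ all terms vanish by Lemma
\ref{homfly}.

Let $n=7$ and let $D$ be mixed. Every crossing of $C_k$ is then switched
from negative to positive, so all signs in the sum are $+$. To choose $c_k$
is to choose one of three copies for each end of the $k$-th chord. Thus the
terms correspond to the placements of $D$ for the word $u$, with side $j$
standing for copy $j$, and the chord diagram of each term is the placement
itself. Lemma \ref{homfly} gives $f(\Lambda)=W_u(D)$.

The chord diagram $D'$ of $\Lambda'$ is $D$ with the order of the ends
reversed on both strings. Reflecting the hexagon, we see that
$W_u(D')=W_{\bar u}(D)$.
\end{proof}

Every chord diagram comes from a singular string link $\Lambda$. Since
inversion preserves the signs of crossings,
$$
  f(\Lambda)-f(\Lambda')=\sum_\eps\eps_1\cdots\eps_n
  \bigl(f(\Lambda_\eps)-f((\Lambda_\eps)')\bigr).
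$$
To prove the Theorem it is therefore enough to \textit{find a mixed diagram
$D$ with 7 chords such that $W_u(D)\ne W_{\bar u}(D)$}.

\section{Extension to Jacobi diagrams}
\label{jacobi}

A \textit{Jacobi diagram} on two strings is a finite graph with vertices of
valence 1 (\textit{legs}) and 3, in which every component has a leg. The
legs are attached to distinct points of the strings, and a cyclic order of
half-edges is prescribed at each trivalent vertex. We impose no relations on
these diagrams. Placements of legs are defined as for chord ends.

A \textit{drawing} of a Jacobi diagram $G$ is a placement together with an
embedding of the graph in the hexagon that extends it and meets the boundary
only at the legs. Drawings are taken up to homeomorphisms of the hexagon
that fix the corners. The union of the graph and the boundary is connected,
so a drawing is determined by the placement and by the counterclockwise
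order of half-edges at the trivalent vertices. The \textit{sign} of a
drawing is $(-1)^m$, where $m$ is the number of vertices at which this order
differs from the prescribed one. Let $W_w(G)$ be the sum of the signs of all
drawings. For chord diagrams this agrees with the previous definition.

\begin{lemma}\label{stu}
We have $W_w(S)=W_w(T)-W_w(U)$ for any three Jacobi diagrams that differ
near a point of a string as follows:
\begin{center}
\begin{tikzpicture}[scale=0.9]
\foreach \xx/\nm in {0/S,4/T,8/U}{
  \draw[very thick,->] (\xx-1.1,0)--(\xx+1.1,0);
  \node at (\xx,-0.45) {$\nm$};
  \node at (\xx-0.75,1.55) {$\alpha$};
  \node at (\xx+0.75,1.55) {$\beta$};
}
\draw (0,0)--(0,0.6)--(-0.6,1.3);
\draw (0,0.6)--(0.6,1.3);
\fill (0,0.6) circle (2pt);
\draw (3.7,0)--(3.4,1.3);
\draw (4.3,0)--(4.6,1.3);
\draw (8.3,0)--(7.4,1.3);
\draw (7.7,0)--(8.6,1.3);
\end{tikzpicture}
\end{center}
(the order prescribed at the vertex of $S$ is the counterclockwise one).
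\end{lemma}

\begin{proof}
The drawings in which the legs $\alpha$ and $\beta$ lie on different sides
are the same for $T$ and for $U$, and they cancel. If $\alpha$ and $\beta$
lie on one side, they are neighbors there, and gluing their ends together
along a short segment gives a drawing of $S$. Each drawing of $S$ arises
exactly once in this way. It comes from a drawing of $T$ of the same sign if
the new vertex is drawn with its prescribed order, and from a drawing of $U$
of the opposite sign otherwise.
\end{proof}

We refer to this operation as \textit{pushing} the vertex onto the string
along the edge that joins them.

\section{Proof of the theorem}
\label{main}

Let $H$ be the wheel with rim $x_1\ldots x_7$ and spokes $x_j\ell_j$, with
the counterclockwise order at every vertex of this picture (the bold edges
will be used later):
\begin{center}
\begin{tikzpicture}
\draw (0,0) circle (1.2);
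\foreach \nn in {1,...,7}{
  \draw ({\nn*360/7}:1.2)--({\nn*360/7}:1.95);
  \fill ({\nn*360/7}:1.2) circle (2.5pt);
  \node at ({\nn*360/7}:0.84) {$x_{\nn}$};
  \node at ({\nn*360/7}:2.25) {$\ell_{\nn}$};
}
\draw[line width=2pt] (51.43:1.2) arc (51.43:154.29:1.2) -- (154.29:1.95);
\draw[line width=2pt] (205.71:1.95) -- (205.71:1.2) arc (205.71:360:1.2);
\end{tikzpicture}
\end{center}
Attach its legs to the strings in the following order:
$$
  \text{string 1:}\quad \ell_2,\ \ell_1,\ \ell_4;\qquad\qquad
  \text{string 2:}\quad \ell_3,\ \ell_5,\ \ell_6,\ \ell_7.
$$

\begin{proposition}\label{wheel}
$W_u(H)=4$ and $W_{\bar u}(H)=2$.
\end{proposition}

\begin{proof}
In any drawing the spokes are disjoint arcs across the annulus between the
rim and the boundary. Hence the legs $\ell_1,\ldots,\ell_7$ follow each
other around the hexagon, either clockwise or counterclockwise. Conversely,
every such placement extends to exactly one drawing, and in the
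counterclockwise case its sign is $+1$.

The legs form four groups of alternating colors,
$$
  \ell_1\ell_2\mid\ell_3\mid\ell_4\mid\ell_5\ell_6\ell_7.
$$
The sides also form four blocks of alternating colors. Read
counterclockwise, these are
$$
  11\mid2\mid1\mid22\quad\text{for }u,\qquad\qquad
  11\mid22\mid1\mid2\quad\text{for }\bar u.
$$
The color changes only four times along the boundary, so each group lies in
a block of its own.

Suppose that the legs go clockwise. Then the sides meet
$\ell_7,\ell_6,\ell_5$ in this order, which is opposite to their order on
the string. These legs must therefore lie on three different sides, and no
block has three sides.

So the legs go counterclockwise. For the same reason $\ell_1$ and $\ell_2$
now lie on different sides, which must be the two sides of the block $11$.
This determines the blocks of the other groups. For $u$, the only freedom
left is to divide the sequence $\ell_5\ell_6\ell_7$ between two consecutive
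sides, the first of which receives 0, 1, 2 or 3 legs. This gives four
drawings. For $\bar u$, the only freedom left is to choose one of two sides
for $\ell_3$. This gives two drawings.
\end{proof}

Now apply Lemma \ref{stu} seven times, along the bold edges. Push
$x_3,x_2,x_1$, in this order, onto string 2, which carries $\ell_3$. Then
push $x_4,x_5,x_6,x_7$ onto string 1, which carries $\ell_4$. The seven thin
edges become chords, and each of them joins different strings:
\begin{itemize}
\item the spokes at $x_1,x_2$ have their legs on string 1;
\item the spokes at $x_5,x_6,x_7$ have their legs on string 2;
\item the edges $x_3x_4$ and $x_1x_7$ join the first set of vertices to the
second.
\end{itemize}
We obtain mixed diagrams $D_s$ with 7 chords and signs $\sigma_s=\pm1$,
independent of $w$, such that $W_w(H)=\sum_s\sigma_sW_w(D_s)$. By
Proposition \ref{wheel},
$$
  \sum_s\sigma_s\bigl(W_u(D_s)-W_{\bar u}(D_s)\bigr)=4-2\ne0.
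$$
Hence $W_u(D_s)\ne W_{\bar u}(D_s)$ for some $s$, and the Theorem is proved.
\qed

\section{Related open problems}

\textbf{Problem 1.} What is the least number of crossings of a string link
$L$ with $f(L)\ne f(L')$?
\smallskip

\textsl{Remark.} The proof locates such a link among the resolutions of
singular links with chord diagrams $D_s$, but does not say which resolution
to take.
\medskip

\textbf{Problem 2.} Can a count of drawings detect the orientation of closed
2-component links?
\smallskip

\textsl{Remark.} For finite type invariants in general, this question was
raised in \cite{DK}. Our construction does not apply as it stands, because
$K(L)$ passes from one string to the other at their ends.

\begin{thebibliography}{HOM}

\bibitem[BN1]{BN1} D.\,Bar-Natan, {\it On the Vassiliev knot invariants},
Topology {\bf 34} (1995) 423--472.

\bibitem[BN2]{BN2} D.\,Bar-Natan, {\it Lie algebras and the Four Color
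Theorem}, Combinatorica {\bf 17} (1997) 43--52.
Online at \texttt{arXiv:q-alg/9606016}.

\bibitem[DK]{DK} S.\,V.\,Duzhin and M.\,V.\,Karev, {\it Detecting the
orientation of string links by finite type invariants}, Funct. Anal. Appl.
{\bf 41} (2007) 208--216. We refer to the preprint
\texttt{arXiv:math/0507015}.

\bibitem[HOM]{HOM} P.\,Freyd, D.\,Yetter, J.\,Hoste, W.\,B.\,R.\,Lickorish,
K.\,Millett and A.\,Ocneanu, {\it A new polynomial invariant of knots and
links}, Bull. Amer. Math. Soc. {\bf 12} (1985) 239--246.

\bibitem[Kup]{Kup} G.\,Kuperberg, {\it Odd Vassiliev invariants vanish at
four loops}, preprint, 2026. Online at \texttt{arXiv:2608.11334}.

\bibitem[MY]{MY} J.-B.\,Meilhan and A.\,Yasuhara, {\it Milnor invariants and
the HOMFLYPT polynomial}, Geom. Topol. {\bf 16} (2012) 889--917.
Online at \texttt{arXiv:1002.1803}.

\bibitem[MR]{MR} H.\,R.\,Morton and N.\,Ryder, {\it Invariants of genus 2
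mutants}, J. Knot Theory Ramifications {\bf 18} (2009) 1423--1438.

\bibitem[NSS]{NSS} Y.\,Nozaki, M.\,Sato and M.\,Suzuki, {\it Abelian
quotients of the $Y$-filtration on the homology cylinders via the LMO
functor}, Geom. Topol. {\bf 26} (2022) 221--282.
Online at \texttt{arXiv:2001.09825}.

\bibitem[PT]{PT} J.\,H.\,Przytycki and P.\,Traczyk, {\it Invariants of links
of Conway type}, Kobe J. Math. {\bf 4} (1987) 115--139.

\end{thebibliography}
\end{document}
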